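\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\N}{{\rm N}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Cyclic extensions of local fields and \\
Galois actions modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $p>3$ and let $L/K$ be a totally ramified cyclic extension
of degree $p^n$, where $K/\Q_p$ is finite and tame.  Keating
proved that part of $L/K$ can be recovered from the truncated
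power series which describes the Galois action on a uniformizer
modulo $p$.  We give a short proof of his theorem which needs
only polynomial identities and classical ramification theory.
The proof recovers the whole subextension of degree $p^{n-1}$,
and does not require $L$ to lie in a $\Z_p$-extension of $K$.
\end{abstract}

\section{Introduction}

     Let $\Q_p^{alg}$ be an algebraic closure of $\Q_p$, and let
$K\subset\Q_p^{alg}$ be finite over $\Q_p$, with residue field
$k$ and absolute ramification index $e$.  Let $n\ge1$ and let
$L\subset\Q_p^{alg}$ be a totally ramified
$(\Z/p^n\Z)$-extension of $K$, with ring of integers $\O_L$.
A uniformizer $\pi$ for $L$ identifies the $k$-algebra
$\O_L/p\O_L$ with $k[X]/(X^{ep^n})$.  Given a generator $\sigma$
for $\Gal(L/K)$, we write $h_{\pi}^{\sigma}(X)$ for the truncated
power series which corresponds to $\sigma(\pi)/\pi$.  We will
show that this series determines all but the top layer of $L/K$:

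\begin{theorem} \label{main}
Suppose that $p>3$ and $p\nmid e$.  Let $L$ and $L'$ be totally
ramified cyclic extensions of $K$ of degree $p^n$, with
uniformizers $\pi$, $\pi'$ and with Galois groups generated by
$\sigma$, $\sigma'$.  If $h_{\pi}^{\sigma}=h_{\pi'}^{\sigma'}$
then
\begin{equation}
[L\cap\omega(L'):K]\ge p^{n-1}
\end{equation}
for some $\omega\in\Gal(\Q_p^{alg}/\Q_p)$ which maps $K$ onto
itself and acts trivially on $k$.
\end{theorem}

     Let $\phi_{L/K}$ and $\psi_{L/K}=\phi_{L/K}^{-1}$ be the
Hasse-Herbrand functions of $L/K$, and let $m_0$ be the greatest
of the integers $m$ for which
$\psi_{L/K}((m+1+\frac{1}{p-1})e)<ep^n$.  We will see that
$m_0\le n-1$.  Hence Theorem~\ref{main} contains the main theorem
of Keating's paper \cite{K}:

\begin{cor} \label{keating}
Under the hypotheses of Theorem~\ref{main} there is an $\omega$
as above such that $[L\cap\omega(L'):K]\ge p^{m_0}$.
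\end{cor}

     In \cite[Th.\:1.1]{K} this is proved when $L$ lies in a
$\Z_p$-extension of $K$; without that assumption
\cite[Th.\:1.2]{K} gives the bound $p^{m_0-1}$.  For unramified
$K$ one has $m_0=n-1$, and Theorem~\ref{main} is
\cite[Cor.\:1.3]{K}.  Keating's argument is modeled on
Wintenberger's proof \cite[Th.\:2]{W} of the corresponding fact
for fields of norms.  It transports a cyclotomic extension from
$L$ to $L'$ by Deligne's equivalence of categories \cite{D},
uses class field theory and a study of approximate roots of unity
to show that the result is again cyclotomic, and then applies
Deligne's equivalence a second time.

     We use none of these tools.  Instead we show directly that
$\pi'$ is nearly a root of the minimum polynomial $P$ of $\pi$
over the maximum unramified subfield of $K$.  If
$\sigma(\pi)=f(\pi)$ then $P(f(X))=u(X)P(X)$ for some polynomial
$u$, so $\delta=P(\pi')$ is an approximate solution of
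$\sigma'(\delta)=u(\pi')\delta$.  Unless $\delta$ is very small,
this forces the norm of $u(\pi')$ to be very close to 1.  But a
telescoping product gives the exact distance from this norm to
1, and so $\delta$ must be small.

     In Section~\ref{ram} we collect the ramification data of
$L/K$.  In Section~\ref{compare} we estimate $P(\pi')$.  In
Section~\ref{proof} we deduce Theorem~\ref{main} by Krasner's
method, and show that $p^{n-1}$ cannot in general be replaced by
$p^n$.

\section{Ramification data} \label{ram}

     In this section we fix notation and record some standard
facts.  The hypotheses of Theorem~\ref{main} are in force from
now on.

     Let $K_0/\Q_p$ be the maximum unramified subextension of
$K/\Q_p$, let $W$ be its ring of integers, and set
$\Gamma=\Gal(\Q_p^{alg}/K_0)$ and $G=\Gal(L/K)$.  Set $a=ep^n$
and normalize the valuation $v$ on $\Q_p^{alg}$ by $v(p)=a$, so
that $v(\pi)=v(\pi')=1$.  The minimum polynomials $P,Q\in W[X]$
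of $\pi,\pi'$ over $K_0$ are Eisenstein of degree $a$, and we
have $\O_L=W[\pi]$ and $\O_{L'}=W[\pi']$.  A prime on a
polynomial denotes its derivative.

     For $\gamma$ in $\Gamma$ or $G$ set
$i(\gamma)=v(\gamma(\pi)/\pi-1)$.  If $\gamma\in G$ then
$i(\gamma)\ge1$, and $v(\gamma(y)-y)\ge v(y)+i(\gamma)$ for all
$y\in L$.  Define
\begin{equation}
\ell=i(\sigma^{p^{n-1}}),\qquad D=v(\pi P'(\pi)).
\end{equation}
Thus $\ell$ is the largest lower ramification break of $L/K$: we
have $i(\gamma)\le\ell$ for all $\gamma\not=1$ in $G$, with
equality if $\gamma$ has order $p$.  We quote three results from
\cite{S}.

\begin{enumerate}
\item[(S1)] If $L/E$ is totally ramified of degree $m$ then its
different has valuation at most $m-1+v(m)$
\cite[III\,\S6, remark after Prop.\:13]{S}.
\item[(S2)] For $x\ge0$ we have
$p^n\phi_{L/K}(x)=\sum_{\gamma\in G}\min\{x,i(\gamma)\}$
\cite[IV\,\S3, Lemma~3]{S}.
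\item[(S3)] If $t\ge0$ is an integer and $y\in L'$ satisfies
$v(y-1)>\psi_{L'/K}(t)$, then $v(\N_{L'/K}(y)-1)>p^nt$
\cite[V\,\S6, Prop.\:8]{S}.
\end{enumerate}

\begin{lemma} \label{data}
(a) If $\gamma\in\Gamma$ and $i(\gamma)>0$ then
$\gamma|_L\in G$. \\[.2cm]
(b) We have $\ell\le a/(p-1)$, and $i(\gamma)\le\ell/p$ for every
$\gamma\in G$ with $\gamma^p\not=1$. \\[.2cm]
(c) We have $a\le D\le(n+1)a$, and
\begin{align}
p^n\phi_{L/K}(x)&=D-a+x\qquad\text{for $x\ge\ell$},
\label{high} \\
p^n\phi_{L/K}(\ell/p)&=D-a-(p-2)\ell. \label{low}
\end{align}
(d) We have $v({\sigma'}^j(\pi')/\pi'-1)=i(\sigma^j)$ for all
$j$, and hence $\psi_{L'/K}=\psi_{L/K}$.
\end{lemma}

\proof (a) Since $K/K_0$ is totally and tamely ramified, it is
generated by a uniformizer $\varpi$ with $\varpi^e\in K_0$.
Write $\varpi$ as $\pi^{p^n}$ times a unit of $W[\pi]$.  If
$i(\gamma)>0$ we get $v(\gamma(\varpi)/\varpi-1)>0$.  Since
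$\gamma(\varpi)/\varpi$ is an $e$th root of unity and $p\nmid e$,
it follows that $\gamma(\varpi)=\varpi$.

     (b) The different of $L$ over the fixed field of
$\sigma^{p^{n-1}}$ has valuation $(p-1)(\ell+1)$, so the first
claim follows from (S1).  By applying the congruence
$\gamma^p-1\equiv(\gamma-1)^p\pmod{p\Z[G]}$ to $\pi$ we get
$i(\gamma^p)\ge\min\{p\cdot i(\gamma),a\}$.  If $\gamma^p\not=1$
then $i(\gamma^p)\le\ell<a$, and hence $p\cdot i(\gamma)\le\ell$.

     (c) The upper bound for $D$ is (S1) for $L/K_0$.  Writing
$P'(\pi)$ as the product of the $a-1$ differences between $\pi$
and its other conjugates, and using (a), we find that
\begin{equation}
D=a+\sum_{\gamma\in G,\;\gamma\not=1}i(\gamma).
\end{equation}
Together with (S2) this gives (\ref{high}).  When $x=\ell/p$ the
$p$ elements with $\gamma^p=1$ contribute a total of $\ell$ to
the sum in (S2), and by (b) the others contribute
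$D-a-(p-1)\ell$.  This gives (\ref{low}).

     (d) Since $h_{\pi}^{\sigma}=h_{\pi'}^{\sigma'}$, the
$k$-isomorphism $\O_L/p\O_L\cong\O_{L'}/p\O_{L'}$ which takes
$\pi$ to $\pi'$ carries $\sigma$ to $\sigma'$.  For
$\sigma^j\not=1$ the valuation of $\sigma^j(\pi)-\pi$ is at most
$\ell+1<a$, so it can be read off modulo $p$. \qed

\section{Comparing Eisenstein polynomials} \label{compare}

     In this section we prove the estimate on which
Theorem~\ref{main} rests.

\begin{prop} \label{key}
We have $v(P(\pi'))\ge D-\ell$.
\end{prop}

     We work with the Gauss valuation $w$ on $K_0(X)$, which is
given on polynomials by
\begin{equation}
w\Bigl(\sum_jc_jX^j\Bigr)=\min_j\,\{v(c_j)+j\}.
\end{equation}
It has the following two properties.

\begin{enumerate}
\item[(W1)] If $F\in W[X]$ and $v(z)=1$ then $v(F(z))\ge w(F)$.
Equality holds if $\deg F<a$ or $w(F)<a$.
\item[(W2)] If $A\in XW[X]$ and $w(A/X-1)\ge r>0$ then
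$w(F\circ A-F)\ge w(F)+r$ for all $F\in K_0(X)$.  In particular,
$w(F\circ A)=w(F)$.
\end{enumerate}
The equality in (W1) holds because $v(c_j)\in a\Z$, so that in
either case a single term of $F$ attains the minimum.  Property
(W2) is clear for monomials, hence for polynomials.  In the form
$w((F\circ A)/F-1)\ge r$ it passes to quotients.

     Note that $w(P)=w(Q)=a$, and that $w(XP')=D$ by (W1).
Choose $f,g\in XW[X]$ such that $\sigma(\pi)=f(\pi)$ and
$\sigma'(\pi')=g(\pi')$.  The hypothesis
$h_{\pi}^{\sigma}=h_{\pi'}^{\sigma'}$ says that $f/X$ and $g/X$
are congruent modulo $(p,X^a)$, that is,
\begin{equation} \label{hyp}
w(f-g)\ge a+1.
\end{equation}
Let $g_j$ be the $j$th iterate of $g$, so that $g_0=X$ and
$g_j(\pi')={\sigma'}^j(\pi')$, and set $H=g_{p^{n-1}}$.  By
Lemma~\ref{data}(d) and (W1) we have
\begin{equation} \label{depth}
w(g/X-1)>0,\qquad w(H/X-1)=\ell.
\end{equation}
Thus by (W2) substitution of any $g_j$ preserves $w$.

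     We need three lemmas.  The first concerns the quotient that
Lubin \cite{L} used to prove Sen's theorem.  The idea of
controlling its factors by means of its constant term also
appears in \cite[\S6]{K} and \cite[Lemmas 2.2 and 2.3]{LR}.

\begin{lemma} \label{factor}
There is $\epsilon\in W[X]$ such that $\epsilon(0)\in W^{\times}$
and $g_{p^n}-X=\epsilon\cdot(H-X)\cdot Q$.
\end{lemma}

\proof For $F\in W[X]$ the quotient $(F\circ H-F)/(H-X)$ lies in
$W[X]$ and has constant term $F'(0)$, as one checks on monomials.
Summing over $F=X,H,\dots,H^{\circ(p-1)}$ gives
$g_{p^n}-X=(H-X)q$, with $q\in W[X]$ and
$q(0)=1+c+\dots+c^{p-1}$, where $c=H'(0)$.  By (\ref{depth}) we
have $c\equiv1\pmod p$, and hence $q(0)\equiv p\pmod{p^2}$.
Since $g_{p^n}(\pi')=\pi'$ and $H(\pi')\not=\pi'$ we have
$q(\pi')=0$.  Therefore $q=\epsilon Q$ with $\epsilon\in W[X]$,
and $\epsilon(0)$ is a unit because $Q$ is Eisenstein. \qed

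\begin{lemma} \label{taylor}
Let $r\ge a$ and let $A,B\in W[X]$ satisfy $w(A)=1$ and
$w(B-A)\ge r+1$.  Then $w(P\circ B-P\circ A)\ge D+r$, and
\begin{equation}
w\bigl(P\circ B-P\circ A-(B-A)\cdot(P'\circ A)\bigr)>D+r.
\end{equation}
\end{lemma}

\proof Write $P=\sum c_jX^j$ and $B=A(1+T)$, so that $w(T)\ge r$.
By the binomial theorem,
\begin{equation}
P\circ B-P\circ A=\sum_{1\le m\le j\le a}
\binom{j-1}{m-1}\cdot jc_jA^j\cdot\frac{T^m}{m}.
\end{equation}
The terms with $m=1$ add up to $(B-A)\cdot(P'\circ A)$.  For all
$j$ we have $w(jc_jA^j)\ge w(XP')=D$.  Since $p$ is odd, for
$m\ge2$ we have $v(m)<(m-1)a$, and hence $w(T^m/m)>r$.  Both
claims follow. \qed \medskip

     The third lemma says that multiplying along an orbit of $g$
improves a congruence.  Like Lemma~\ref{data}(b), it uses the
familiar expansion in powers of a difference operator
(cf.~\cite{Sen}).

\begin{lemma} \label{orbit}
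Let $\rho\in K_0(X)$ satisfy $w(\rho-1)\ge D$, and set
$R=\prod_{0\le j<p^n}\rho\circ g_j$.  Then $w(R-1)>D+\ell$.
\end{lemma}

\proof Write $\prod_{0\le j<p^{n-1}}\rho\circ g_j=1+Y$.  Then
$w(Y)\ge D$ and $R=\prod_{0\le m<p}(1+Y\circ H^{\circ m})$.
Define $\Delta F=F\circ H-F$.  Apart from terms of valuation at
least $2D>D+\ell$, the difference $R-1$ is equal to
\begin{equation} \label{trace}
\sum_{m=0}^{p-1}(1+\Delta)^mY=
\Delta^{p-1}Y+\sum_{m=1}^{p-1}\binom{p}{m}\Delta^{m-1}Y.
\end{equation}
By (W2) and (\ref{depth}) the operator $\Delta$ raises $w$ by at
least $\ell$.  Hence (\ref{trace}) has valuation at least
$D+\min\{(p-1)\ell,a\}$, which exceeds $D+\ell$. \qed \medskip

\noindent {\em Proof of Proposition~\ref{key}:}
Since $P(f(\pi))=0$ we have $P\circ f=uP$ for some $u\in W[X]$.
Set
\begin{equation}
U=\prod_{0\le j<p^n}u\circ g_j\in W[X],
\end{equation}
so that $U(\pi')=\N_{L'/K}(u(\pi'))$.  We claim that
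\begin{equation} \label{exact}
v(U(\pi')-1)=D+\ell.
\end{equation}

     By (\ref{hyp}) and Lemma~\ref{taylor} we have
\begin{equation} \label{close}
w(P\circ f-P\circ g)\ge D+a.
\end{equation}
Since $w(P\circ g)=a$, Lemma~\ref{orbit} applies to
$\rho=(P\circ f)/(P\circ g)$.  We have
$u=\rho\cdot(P\circ g)/P$, so the product which defines $U$
telescopes to $U=R\cdot(P\circ g_{p^n})/P$.  It follows that
\begin{equation} \label{tele}
w(PU-P\circ g_{p^n})>D+\ell+a.
\end{equation}
Set $M=\epsilon\cdot(H-X)\cdot P'$, with $\epsilon$ as in
Lemma~\ref{factor}.  Applying (W1) to $\epsilon$, $H/X-1$, and
$P'$ gives
\begin{equation} \label{M}
v(M(\pi))=v(M(\pi'))=w(M)=D+\ell.
\end{equation}
By Lemma~\ref{factor} we may use Lemma~\ref{taylor} with $A=X$,
$B=g_{p^n}$, and $r=\ell+a$.  This gives
$w(P\circ g_{p^n}-P-MQ)>D+\ell+a$, and hence by (\ref{tele})
\begin{equation} \label{PQ}
w\bigl((U-1)P-MQ\bigr)>D+\ell+a.
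\end{equation}
Evaluating the polynomial in (\ref{PQ}) at $\pi$ and using
(\ref{M}) we get $v(Q(\pi))>a$.  Since $\deg(Q-P)<a$, it follows
from (W1) that $w(Q-P)=v(Q(\pi))>a$.  Therefore we may replace
$Q$ by $P$ in (\ref{PQ}).  Dividing by $P$ gives
$w(U-1-M)>D+\ell$.  We now evaluate at $\pi'$ and use (\ref{M})
again to get (\ref{exact}).

     Set $\delta=P(\pi')$; we may assume $\delta\not=0$.  Then
$P(g(\pi'))=\sigma'(\delta)$ has the same valuation as $\delta$.
Hence by (\ref{close}) the element
\begin{equation}
y=\frac{P(f(\pi'))}{P(g(\pi'))}=
u(\pi')\cdot\frac{\delta}{\sigma'(\delta)}
\end{equation}
of $L'$ satisfies $v(y-1)\ge D+a-v(\delta)$.  On the other hand,
$\N_{L'/K}(y)=U(\pi')$.  This norm lies in $K$, so (\ref{exact})
shows that $t=(D+\ell)/p^n$ is an integer.  By (\ref{high}) and
Lemma~\ref{data}(d) we have $\psi_{L'/K}(t)=a+\ell$.  Thus (S3)
and (\ref{exact}) force $v(y-1)\le a+\ell$.  Comparing the two
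bounds for $v(y-1)$ gives $v(\delta)\ge D-\ell$. \qed

\section{Proof of Theorem~\ref{main}} \label{proof}

     In this section we convert Proposition~\ref{key} into a
statement about fields.  The method is Krasner's, and formula
(\ref{value}) below is well known (cf.~\cite[\S1]{F}).

     Choose $\omega\in\Gamma$ so that $z=\omega(\pi')$ is as
close as possible to $\pi$, and set $x=v(z/\pi-1)\in[0,\infty]$.
Since $\omega$ fixes $K_0$ it acts trivially on $k$.  For
$\gamma\in\Gamma$ the choice of $\omega$ gives
$v(z-\gamma(\pi))=v(\gamma^{-1}(z)-\pi)\le1+x$, so by the
ultrametric inequality we have
$v(z-\gamma(\pi))=1+\min\{x,i(\gamma)\}$.  Summing over the $a$
roots of $P$, and using Lemma~\ref{data}(a) and (S2), we get
\begin{equation} \label{value}
v(P(\pi'))=v(P(z))=a+p^n\phi_{L/K}(x).
\end{equation}
Since $p>3$, it follows from Proposition~\ref{key} and
(\ref{low}) that
\begin{equation}
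p^n\phi_{L/K}(x)\ge D-a-\ell>D-a-(p-2)\ell=p^n\phi_{L/K}(\ell/p).
\end{equation}
Therefore $x>\ell/p$.

     Let $L_{n-1}/K$ be the subextension of $L/K$ of degree
$p^{n-1}$, and suppose that $\gamma\in\Gamma$ fixes $z$.  Then
$v(\gamma(\pi)-z)=v(\pi-z)=1+x$, so $i(\gamma)\ge x>\ell/p$.  By
parts (a) and (b) of Lemma~\ref{data}, $\gamma|_L$ is an element
of $G$ whose order divides $p$.  Hence $\gamma$ fixes every
element of $L_{n-1}$.  By Galois theory we conclude that
\begin{equation}
L_{n-1}\subset K_0(z)=\omega(L').
\end{equation}
In particular, $K$ lies in the maximum tamely ramified
subextension of $\omega(L')/K_0$, which is $\omega(K)$.  Thus
$\omega(K)=K$ and $[L\cap\omega(L'):K]\ge p^{n-1}$, as required.
\qed \medskip

\noindent {\em Proof of Corollary~\ref{keating}:}
By the definition of $m_0$ and Lemma~\ref{data}(c) we have
\begin{equation}
(m_0+1)e<\phi_{L/K}(a)=D/p^n\le(n+1)e.
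\end{equation}
Hence $m_0\le n-1$, and the corollary follows from
Theorem~\ref{main}. \qed \medskip

     We end with an example in which the bound of
Theorem~\ref{main} is attained.  Let $\zeta$ be a primitive $p$th
root of unity, and set $K=\Q_p(\zeta)$ and $\lambda=\zeta-1$.
Let $L=K(\pi)$ and $L'=K(\pi')$, where $\pi^p=\lambda$ and
${\pi'}^p=\lambda+p$, and let $\sigma$, $\sigma'$ multiply $\pi$,
$\pi'$ by $\zeta$.  Then $n=1$ and
$h_{\pi}^{\sigma}=h_{\pi'}^{\sigma'}=1+X^p$.  Suppose that
$\omega(L')=L$, and write $\omega(\zeta)=\zeta^d$ with
$1\le d<p$.  By Kummer theory and a comparison of valuations, the
unit $\eta=(\zeta^d-1+p)/\lambda$ is a $p$th power in $K$.  Hence
its image in $\O_K/p\O_K=\F_p[\lambda]/(\lambda^{p-1})$ lies in
$\F_p$.  This is impossible, since $\eta=1+p/\lambda$ if $d=1$,
and $\eta\equiv d+\binom{d}{2}\lambda\pmod{\lambda^2}$ if $d>1$.

\end{document}
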